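# The sharp constant in the Bateman–Pomerance–Vaughan problem on cyclotomic heights

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A(n)$ be the largest absolute value of a coefficient of the cyclotomic polynomial $\Phi_n$. Let $\mathcal N_k$ be the set of products $n=p_1\cdots p_k$ of odd primes $p_1<\dots<p_k$. Throughout,
$$N=2^{k-1},\qquad P=n^{1/k},\qquad R(n)=\frac{A(n)}{n^{2^{k-1}/k-1}}=\frac{A(n)}{P^{N-k}},$$
and
$$d_k=\limsup_{n\in\mathcal N_k,\ n\to\infty}R(n),\qquad c_k=\sup_{n\in\mathcal N_k}R(n).$$

### Known results

Bateman, Pomerance and Vaughan [BPV] proved that
$$A(n)\le \prod_{i=1}^{k-2}p_i^{2^{k-1-i}-1},\tag{1}$$
so that $d_k\le c_k\le1$. They conjectured that $d_k>0$. Borsányi [Bo] proved this using Maynard's theorem on bounded gaps, without an estimate for $d_k$.

The best previous upper bounds that I know of are due to Bzdęga:
$$c_k\le(0.9541+o(1))^{2^k}\ \text{ [Bz1]},\qquad d_k\le(0.8592+o(1))^{2^k}\ \text{ [Bz4]}.$$
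Bzdęga [Bz3] also showed that (1) is attained up to a factor of about $0.71^{2^k}$. In [Bz1, §5] he asked whether, likewise, $d_k=(C'+o(1))^{2^k}$ for some $0<C'<1$.

### New results

We show that the answer is no, and we identify the correct rate. We also determine how often the lower bound in Borsányi's theorem holds. The letter $C$ denotes absolute positive constants.

**Theorem 1.** As $k\to\infty$, the following hold.

(a) Unconditionally,
$$e^{-Ck}\le d_k^{1/N}\le\Big(\frac{2e}{\pi}+o(1)\Big)\frac1k .$$

(b) If the prime $k$-tuples conjecture holds, then $d_k^{1/N}\sim \dfrac{2e}{\pi k}$.

(c) The asymptotic formula in (b) holds unconditionally for inclusion–exclusion polynomials, that is, when $p_1,\dots,p_k$ in formula (2) below range over pairwise coprime integers greater than $1$.

**Theorem 2.** Unconditionally, for all $k\ge3$,
$$\frac{1}{Ck\log k}\le c_k^{1/N}\le\frac{C(\log k)^3}{k}.$$
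Thus the best constant in $A(n)\le c_k\,n^{2^{k-1}/k-1}$ is $c_k=k^{-(1+o(1))2^{k-1}}$.

**Theorem 3.** Fix $k\ge7$ and $0<\delta\le e^{-CkN}$. Then, unconditionally,
$$\#\{n\in\mathcal N_k:\ n\le X,\ A(n)\ge\delta\, n^{2^{k-1}/k-1}\}=X^{1/k+o(1)}\qquad(X\to\infty).$$
The upper bound holds for every fixed $\delta>0$.

The lower bounds are short, and those in Theorems 1 and 3 rest on a construction from [BPV]. The main work is in the upper bounds. For primes, I do not close the gap in Theorem 1(a) without the $k$-tuples conjecture.

### Notation and quoted results

For $S\subseteq[k]=\{1,\dots,k\}$ put $p_S=\prod_{i\in S}p_i$. Write $S+i$ and $S-i$ for adding and removing an element. A set is *even* or *odd* according to its size, and there are $N$ subsets of $[k]$ of each parity. We have
$$\Phi_n(z)=\prod_{S\subseteq[k]}(1-z^{n/p_S})^{(-1)^{|S|}}.\tag{2}$$
For pairwise coprime $p_i>1$ the right side is still a polynomial, of degree $\prod(p_i-1)<n$ [Ba]. Lemma 4 and Sections 3–6 use only pairwise coprimality.

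We write $\|\Phi_n\|$ for the sum of the absolute values of the coefficients, $x^+=\max(x,0)$, and $\log^+x=(\log x)^+$.

Besides (1), the prime number theorem, Hoeffding's inequality and the divisor bound, we use two results.

* **Maynard** [M, Theorem 3.4]. For each $k$ there is $K=e^{O(k)}$ with the following property. For any fixed admissible set of $K$ distinct linear functions with positive integer coefficients, there are $\gg x/(\log x)^K$ integers $r\in[x,2x]$ at which at least $k$ of the functions are prime, once $x$ is large.
* **Andrews** [An]. A convex polygon of area $a>0$ with vertices in $\mathbb Z^2$ has $O(a^{1/3})$ vertices.

## 2. The lower bounds

The next lemma is the construction of [BPV, Lemma 5], with the exact value retained. Bzdęga [Bz2] applied it to inclusion–exclusion polynomials.

**Lemma 4.** If $p_i\equiv2r\pm1\pmod{4r}$ for all $i$, then $R(n)\ge\big(P^{-1}\cot\frac{\pi}{4r}\big)^N$.

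*Proof.* Put $g=2r+1$. Modulo $4r$ we have $g^2\equiv1$ and $p_i\equiv\pm g$. Choose $a\in\{1,g\}$ with $an\equiv\pm g$. Then $an/p_S\equiv\pm g$ for even $S$, and $an/p_S\equiv\pm1$ for odd $S$. By (2),
$$nA(n)\ge|\Phi_n(e^{2\pi ia/4r})|=\Big(\frac{\sin(\pi g/4r)}{\sin(\pi/4r)}\Big)^N=\Big(\cot\frac\pi{4r}\Big)^N.\qquad\square$$

**Theorems 1(a) and 3.** Apply Maynard's theorem to the admissible functions $(4j-2)r+1$, $1\le j\le K$. For each $r$ it provides, let $n$ be a product of $k$ of the prime values. Since $P\le4Kr$ and $\cot(\pi/4r)\ge r$, we get $R(n)\ge(4K)^{-N}\ge e^{-CkN}$.

Each $n$ arises from at most $K$ values of $r$. So there are $\gg_k X^{1/k}(\log X)^{-K}$ such $n\le X$.

**Theorem 1(b), (c).** Take the first $k$ of the functions
$$2r-1,\quad 2r+1,\quad 6r-1,\quad 6r+1,\quad 10r-1,\quad\dots$$
and write them as $2u_ir\pm1$. They are admissible, as one sees at $r=0$. The $k$-tuples conjecture therefore makes them simultaneously prime for infinitely many $r$.

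Unconditionally, their values are pairwise coprime when $(2k)!\mid r$. Indeed, a prime dividing two of them is at most $2k$, so it would divide $r$.

In either setting, letting $r\to\infty$ in Lemma 4 and applying Stirling's formula gives
$$d_k^{1/N}\ge\frac{2}{\pi(u_1\cdots u_k)^{1/k}}\sim\frac{2e}{\pi k}.$$

**Theorem 2.** If $n$ is the product of the first $k$ odd primes, then $R(n)\ge P^{-N}$ and $P\ll k\log k$.

It remains to prove the upper bounds.

## 3. An inequality on the unit circle

As in [Bz4], we describe a point of the circle by residues. Let $k\ge1$ and $y\in\mathbb R\setminus\frac12\mathbb Z$. Let $y_S$ be the representative of $y$ modulo $p_S$ in $(-p_S/2,p_S/2)$, and put
$$\theta_S=y_S/p_S,\qquad s_S=|\sin\pi\theta_S|\ge2|\theta_S|>0.$$
By (2),
$$F(y):=|\Phi_n(e^{2\pi iy/n})|=\prod_S s_S^{(-1)^{|S|}}.$$
For $i\notin S$ define the integer $a_{S,i}$ by
$$y_{S+i}=y_S+a_{S,i}\,p_S,\qquad\text{equivalently}\qquad p_i\theta_{S+i}=\theta_S+a_{S,i}.\tag{3}$$

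For $v\in y+\mathbb Z$ let $Z(v)=\{i:p_i\mid y-v\}$. For odd $T$ put
$$Z_T=Z(y_T)\supseteq T,\qquad e_T=|Z_T\setminus T|,\qquad\lambda_T=\Big(\frac{2|T|}{|Z_T|}-1\Big)^+.$$
Then
$$1-\lambda_T\ge\min(1,2e_T/k).\tag{4}$$
Finally, define
$$E_T=\frac1{|T|}\sum_{i\in T}\Big((1-\lambda_T)\log p_i+\lambda_T\log^+(p_is_T)\Big)\ge0.$$

**Lemma 5.** $\displaystyle F(y)\le P^N\exp\Big(-\sum_{T\text{ odd}}E_T\Big)$.

*Proof.* Put $G(u)=0$ for $u\le0$ and $G(u)=-\log\sin(\frac\pi2e^{-u})$ for $u\ge0$. For $u>0$ we have $G'(u)=\phi\cot\phi$ with $\phi=\frac\pi2e^{-u}$, and this increases from $0$ to $1$. So $G$ is convex, nondecreasing and $1$-Lipschitz.

For $S\subseteq Z(v)$ let $\gamma_v(S)=G\big(\log\frac{p_S}{2|v|}\big)$. This equals $-\log s_S$ if $y_S=v$, and it is $0$ otherwise. Hence
$$\log F(y)=\sum_{v\in y+\mathbb Z}\Sigma_v,\qquad \Sigma_v=\sum_{S\subseteq Z(v)}(-1)^{|S|+1}\gamma_v(S).$$

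Fix $v$ and let $m=|Z(v)|$. If $m=0$, then $\Sigma_v\le0$. Otherwise let $\bar\gamma_r$ be the mean of $\gamma_v$ over the $r$-subsets of $Z(v)$, and let $\Delta_r=\bar\gamma_r-\bar\gamma_{r-1}$. By convexity,
$$\gamma_v(S+i+j)-\gamma_v(S+i)-\gamma_v(S+j)+\gamma_v(S)\ge0.$$
Averaging gives $\Delta_{r+1}\ge\Delta_r$. Therefore
$$\Sigma_v=\sum_{r=1}^m(-1)^{r+1}\binom{m-1}{r-1}\Delta_r
\le\sum_{r\text{ odd}}\left[\binom{m-1}{r-1}-\binom{m-1}{r}\right]\Delta_r
=\sum_{r\text{ odd}}\binom mr\Big(\frac{2r}m-1\Big)\Delta_r.$$

Now $\Delta_r$ is the mean of $\gamma_v(T)-\gamma_v(T-i)$ over $|T|=r$ and $i\in T$. This difference lies between $0$ and $\min(\gamma_v(T),\log p_i)$, so it vanishes unless $y_T=v$. Summing over $v$ gives
$$\log F(y)\le\sum_{T\text{ odd}}\frac{\lambda_T}{|T|}\sum_{i\in T}\min(-\log s_T,\log p_i)
=\sum_{T\text{ odd}}\Big(\frac{\log p_T}{|T|}-E_T\Big).$$
By symmetry, $\sum_{T\text{ odd}}|T|^{-1}\log p_T=N\log P$. $\square$

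Define
$$E(y)=\frac14\sum_{|T|=1}E_T+\sum_{T\text{ odd},\ |T|\ge3}E_T,\qquad D(n)=\inf_yE(y)\ge0.$$

**Lemma 6.** $\|\Phi_n\|\le2^ke^{-D(n)}P^N$.

*Proof.* We have $E_{\{i\}}\ge\log^+(2|y_{\{i\}}|)$. By Cauchy–Schwarz, Parseval and Lemma 5,
$$\|\Phi_n\|^2\le\int_0^nF(y)^2\,dy\le P^{2N}e^{-2D(n)}\int_0^n\prod_{i=1}^k\max(1,2|y_{\{i\}}|)^{-3/2}\,dy.$$
Fix the fractional part $t$ of $y$. By the Chinese remainder theorem, the $n$ corresponding tuples $(y_{\{i\}})_i\in(t+\mathbb Z)^k$ are distinct. Also
$$\sum_{v\in t+\mathbb Z}\max(1,2|v|)^{-3/2}\le1+\zeta(3/2)<4,$$
because the $(h+1)$-st smallest $|v|$ is at least $h/2$. So the last integral is at most $4^k$. $\square$

To pass to $A(n)$ we use Bzdęga's factorization [Bz1, Lemma 1].

**Lemma 7.** Let $k\ge3$. List the $p_i$ in any order, and let $n_j$ be the product of the first $j$ of them. Then
$$A(n)\le2^{k-1}\prod_{j=1}^{k-2}\|\Phi_{n_j}\|^{k-1-j}.$$

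*Proof.* Label the $p_i$ in the chosen order. Fix $j\ge1$ and $i\ge j+2$. The sets $S$ in (2) whose two largest elements are $j+1$ and $i$ together contribute $\Phi_{n_j}(z^{p_{j+2}\cdots p_k/p_i})$. The sets not covered by any such pair $(j,i)$ contribute
$$\prod_{i=2}^k(1-z^{n/(p_1p_i)})\cdot\frac{1-z^n}{\prod_{i=1}^k(1-z^{n/p_i})}.$$
In degrees below $n$, the power series of the last quotient has coefficients $0$ or $1$. Indeed, if $\sum\alpha_in/p_i<n$ with $\alpha_i\ge0$, then $\alpha_i<p_i$, and the sum determines $\alpha_i$ modulo $p_i$. Since $\deg\Phi_n<n$ and $\|\cdot\|$ is submultiplicative, the lemma follows. $\square$

We have $\sum_{j=1}^{k-2}(k-1-j)2^{j-1}=N-k$. So Lemmas 6 and 7 give
$$R(n)\le2^{k^3}\prod_{j=1}^{k-2}\Big(e^{-D(n_j)}\big(n_j^{1/j}/P\big)^{2^{j-1}}\Big)^{k-1-j}.\tag{5}$$

**Corollary 8.** Let $k\ge3$ and $R(n)\ge\delta>0$. Then $p_k\ll_{k,\delta}p_1$. Moreover $D(m)\ll_{k,\delta}1$ for every product $m$ of $k-2$ of the $p_i$.

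*Proof.* In increasing order we have $n_j^{1/j}\le P$, so (5) gives $\delta\le2^{k^3}(p_1/P)^{k-2}$. This bounds $p_k/p_1\le(P/p_1)^k$. Now apply (5) in an order with $n_{k-2}=m$. $\square$

## 4. Rigidity

For an even set $U$ and distinct $i,j\in U$, put $S=U-i-j$ and
$$w_U(i,j)=a_{S,i}-a_{S,j}=p_i\theta_{U-j}-p_j\theta_{U-i}.$$
The first expression shows that $w_U(i,j)$ is an integer. The second shows that for distinct $i,j,l\in U$,
$$w_U(i,j)\,p_l+w_U(j,l)\,p_i+w_U(l,i)\,p_j=0.\tag{6}$$

**Lemma 9.** Suppose that $E(y)\le H$ and that $p_1$ is large in terms of $k$ and $H$. Then:

1. $Z_T=T$ and $\lambda_T=1$ for all odd $T$;
2. $p_i\theta_{S+i}$ and $a_{S,i}$ are $O_{k,H}(1)$ for all even $S$ and $i\notin S$;
3. all the integers $w_U(i,j)$ are nonzero.

*Proof.* Each $E_T$ is at most $4H$. If $e_T\ge1$, then (4) gives $E_T\ge k^{-1}\log p_1$, which is impossible for large $p_1$. This proves 1.

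For $T=S+i$ we then have $2p_i|\theta_T|\le p_is_T\le e^{4kH}$, which proves 2.

If $a_{S,i}=a_{S,j}$ with $S$ even and $i\ne j$, then $y_{S+i}=y_{S+j}$ by (3). So $j\in Z_{S+i}$, contradicting 1. $\square$

We will also use the following fact, which holds because $p_i/p_j$ is in lowest terms.

$(*)$ A fixed nonzero binary form does not vanish at $(p_i,p_j)$, $i\ne j$, once $p_1$ is large.

## 5. A lemma on plane lattices

Let $q(L)$ be the least prime greater than $L$. The factor $\frac12$ in the next lemma is what makes Theorem 1 sharp.

**Lemma 10.** Let $v_1,\dots,v_k\in\mathbb Q^2$ be pairwise linearly independent, and put $\Lambda_I=\sum_{i\in I}\mathbb Zv_i$. Let $0<L\le k$. Suppose that for each even $S$ we have a set $A_S\subseteq[k]\setminus S$ with
$$[\Lambda_{S+i+j}:\Lambda_{\{i,j\}}]\le L\qquad\text{for all distinct }i,j\in A_S.$$
Then, with an absolute implied constant,
$$\frac1N\sum_{S\text{ even}}|A_S|\le\frac{q(L)}2+O(k^{3/4}).$$

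*Proof.* Put $h=2+\log_2k$. If $U=S+i+j$ with distinct $i,j\in A_S$, then
$$\Lambda_U=\Lambda_I\quad\text{for some }I\subseteq U\text{ with }2\le|I|\le h.\tag{7}$$
To see this, start with $\{i,j\}$ and repeatedly add a vector not yet in the lattice. Each addition at least halves the index.

*Step 1: reduction to one lattice.* Call $i,j\in A_S$ equivalent if $\Lambda_{S+i}=\Lambda_{S+j}$. Let $A_S'$ be a largest equivalence class, or the empty set if $A_S$ is empty. There are at least $(|A_S|-|A'_S|)^2$ inequivalent ordered pairs in $A_S$.

If $i,j$ are inequivalent and $U=S+i+j$, then $\Lambda_{U-i}$ and $\Lambda_{U-j}$ are not both equal to $\Lambda_U$. So any set $I$ as in (7) contains $i$ or $j$. Each even $U$ therefore arises from at most $2hk$ such triples $(S,i,j)$. By Cauchy–Schwarz,
$$\frac1N\sum_S(|A_S|-|A_S'|)\le\sqrt{2hk}.\tag{8}$$

*Step 2: a small family of containing sets.* For $J\subseteq[k]$ let $\Pi_J$ be the convex hull of $\{\pm v_j:j\in J\}$. Let $C_1$ be a large absolute constant. A *block* is a set
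$$B=\{l\in[k]:v_l\in\Lambda_I\cap\Pi_J\},$$
where $2\le|I|\le h$, $|J|\le C_1k^{1/3}$, and
$$|\det(u,u')|\le L\operatorname{covol}(\Lambda_I)\qquad\text{for all }u,u'\in\Pi_J.\tag{9}$$
There are at most $\exp(O(k^{1/3}\log k))$ blocks.

Every block has at most $q+1$ elements, where $q=q(L)$. This is an argument of Agol [Ag]. In a basis of $\Lambda_I$, the pairwise determinants of the vectors in the block are nonzero integers of absolute value less than $q$. So, if there are at least two of them, these vectors define distinct points of $\mathbb P^1(\mathbb F_q)$.

We claim that $A'_S$ lies in a block whenever $|A_S'|\ge2$. For distinct $i,j\in A'_S$, the lattice $\Lambda_{S+i+j}=\Lambda_{S+i}$ does not depend on the pair. By (7) it equals some $\Lambda_I$ with $2\le|I|\le h$. By the hypothesis and bilinearity, the polygon $\Pi=\Pi_{A'_S}$ satisfies (9).

Choose $u,u'\in\Pi$ maximizing $|\det(u,u')|$. Then $\Pi\subseteq[-1,1]u+[-1,1]u'$, so $\Pi$ has area at most $4k\operatorname{covol}(\Lambda_I)$. Its vertices lie in $\Lambda_I$, so by Andrews' theorem there are $O(k^{1/3})$ of them. Thus $\Pi=\Pi_J$ for some $J$ with $|J|\le C_1k^{1/3}$, which proves the claim.

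*Step 3: a random set halves every block.* Fix a block $B$. By Hoeffding's inequality, the proportion of even $S$ with
$$|B\setminus S|>|B|/2+k^{3/4}$$
is at most $2e^{-2\sqrt k}$. By a union bound, only a proportion $O(1/k)$ of even $S$ satisfy this inequality for some block.

For every other $S$ we have $|A_S'|\le(q+1)/2+k^{3/4}$, because $A'_S$ is disjoint from $S$. Together with (8), this proves the lemma. $\square$

## 6. The upper bound in Theorem 1

Let $D_k$ be the lower limit of $D(n)$ over $n=p_1\cdots p_k$ as $p_1\to\infty$.

**Proposition 11.** As $k\to\infty$, we have $D_k\ge N\big(\log\frac{\pi k}{2e}-o(1)\big)$.

*Proof.* Fix a large $k$. We may assume $D_k<\infty$. Take a sequence of pairs $(n,y)$ with $p_1\to\infty$ and $E(y)\to D_k$.

By Lemma 9 we may pass to a subsequence along which, for all even $S$ and $i\notin S$, the integer $a_{S,i}$ is constant and $p_i\theta_{S+i}$ tends to a limit $\beta_{S,i}$. Then
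$$w_{S+i+j}(i,j)=\beta_{S,i}-\beta_{S,j}\ne0.$$
Since $\lambda_T=1$ and $p_is_{S+i}\to\pi|\beta_{S,i}|$, we also have
$$D_k\ge\sum_{T\text{ odd},\ |T|\ge3}\frac1{|T|}\sum_{i\in T}\log^+(\pi|\beta_{T-i,i}|).\tag{10}$$

*The lattice structure.* Apply (6) with a four-element set $U\supseteq\{1,2,l\}$. It shows that along the sequence $p_l=v_l\cdot(p_1,p_2)$ for a fixed vector $v_l\in\mathbb Q^2$. Here $v_1=(1,0)$ and $v_2=(0,1)$. By $(*)$, the $v_l$ are pairwise linearly independent, and every relation (6) lifts to
$$w_U(i,j)v_l+w_U(j,l)v_i+w_U(l,i)v_j=0.$$
Taking the determinant with $v_i$ gives
$$\frac{w_U(i,j)}{\det(v_i,v_j)}=\frac{w_U(i,l)}{\det(v_i,v_l)}.$$
The left side is symmetric in $i$ and $j$. So it has the same value $\kappa_U\ne0$ for all pairs in $U$.

The bilinear form $\kappa_U\det$ is integral on the generators of $\Lambda_U$, hence on $\Lambda_U$. Thus $|\kappa_U|\operatorname{covol}(\Lambda_U)\ge1$. For $U=S+i+j$ this gives
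$$[\Lambda_U:\Lambda_{\{i,j\}}]=\frac{|\det(v_i,v_j)|}{\operatorname{covol}(\Lambda_U)}\le|w_U(i,j)|=|\beta_{S,i}-\beta_{S,j}|.$$
Hence, for $0<t\le k/2$, Lemma 10 applies to $A_S=\{i\notin S:|\beta_{S,i}|\le t\}$ with $L=2t$.

*Summation.* Let $\mathcal T$ be the family of odd $T$ with $|T|\ge k/2-k^{2/3}$. Then $|\mathcal T|=N(1-O(1/k))$. By Lemma 10,
$$\frac1N\sum_{T\in\mathcal T}\frac{\#\{i\in T:|\beta_{T-i,i}|\le t\}}{|T|}
\le\frac{q(2t)/2+O(k^{3/4})}{k/2-k^{2/3}}=\frac{q(2t)}k+O(k^{-1/4}).$$
Substitute $\log^+(\pi|\beta|)=\int_{1/\pi}^\infty\mathbf 1_{|\beta|>t}\,dt/t$ in (10). We obtain
$$\frac{D_k}N\ge\int_{1/\pi}^{k/2}\Big(1-\frac{q(2t)}k-O(k^{-1/4})\Big)\frac{dt}t=\log\frac{\pi k}2-1-o(1),$$
since $q(2t)\sim2t$ by the prime number theorem. $\square$

Now take $n\to\infty$ with $R(n)\to d_k$. Since $d_k>0$, Corollary 8 gives $p_1\to\infty$. By (5) in increasing order,
$$\log d_k\le k^3-\sum_{j=1}^{k-2}(k-1-j)D_j.$$
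The weights $(k-1-j)2^{j-1}$ with $j\ge k-\sqrt k$ sum to $N\big(1-O(k2^{-\sqrt k})\big)$. Use Proposition 11 for these $j$, and $D_j\ge0$ for the others. This gives
$$\log d_k\le-N\Big(\log\frac{\pi k}{2e}-o(1)\Big).$$
Only pairwise coprimality was used. With Section 2, this proves all parts of Theorem 1. $\blacksquare$

## 7. The upper bound in Theorem 2

Here the primes need not be large in terms of $k$, so Lemma 9 is unavailable. We use the spacing of fractions instead.

**Proposition 12.** For all $k\ge1$ and $n\in\mathcal N_k$,
$$\|\Phi_n\|\le\big(CP\log^3(k+1)/k\big)^N.$$

*Proof.* For bounded $k$ this follows from Lemma 6, so let $k$ be large.

*Case 1: $P\ge k^4p_1$.* By (1), $\|\Phi_n\|\le nA(n)\le\prod p_i^{f_i}$, where $(f_i)=(N/2,N/4,\dots,2,1,1)$. After removing the factor $p_1^{N/4}$, the exponents are still nonincreasing, and their sum is $3N/4$. Chebyshev's sum inequality gives
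$$\|\Phi_n\|\le p_1^{N/4}P^{3N/4}\le(P/k)^N.$$

*Case 2: $P<k^4p_1$.* Now $\sum_j\log(p_j/p_1)<4k\log k$. So all but $O(k/\log k)$ of the primes lie in $[p_1,p_1e^{\log^2k}]$. This range is covered by $O(\log^2k)$ intervals $[x,2x)$.

Fix $y$. Put $L=k/\log^3k$ and $M=k/2+k^{2/3}+1$. For odd $T$ and $j\notin T$, let $\xi_{T,j}=1$ if $j\in Z_T$, and let $\xi_{T,j}=s_T$ otherwise.

Suppose $|T|\le M$ and $k-|T|\le M$. Then $e_T/M\le1-\lambda_T$ by (4). Since $\log p_i\ge\log^+(p_is_T)$, we get
$$E_T\ge\frac1M\sum_{i\in T}\Big(\frac{e_T}M\log p_i+\Big(1-\frac{e_T}M\Big)\log^+(p_is_T)\Big)\ge\frac1{M^2}\sum_{i\in T}\sum_{j\notin T}\log^+(p_i\xi_{T,j}).$$
Let $\mathcal U$ be the family of even $U$ with $\big||U|-k/2\big|\le k^{2/3}$, so that $|\mathcal U|=N(1-O(1/k))$. Regrouping by $U=T+j$ gives
$$E(y)\ge\frac1{M^2}\sum_{U\in\mathcal U}\ \sum_{\substack{i,j\in U\\ i\ne j}}\log^+(p_i\xi_{U-j,j}).\tag{11}$$

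Fix $U\in\mathcal U$ and write $\xi_j=\xi_{U-j,j}$. Call $j\in U$ *bad* if $p_j\xi_j<L$. We show that there are $O(k/\log k)$ bad indices.

A bad $j$ with $j\in Z_{U-j}$ has $p_j<L$, so there are at most $L$ of these. For any other bad $j$, the integer $\alpha_j=a_{U-j,j}$ is nonzero, since otherwise $y_{U-j}=y_U$ and $j\in Z_{U-j}$. By (3), we have $|\alpha_j|<p_j$ and
$$\Big|\theta_U-\frac{\alpha_j}{p_j}\Big|=\frac{|\theta_{U-j}|}{p_j}<\frac L{2p_j^2}.$$
The fractions $\alpha_j/p_j$ are reduced and distinct. Those with $p_j\in[x,2x)$ are spaced at least $1/(4x^2)$ apart, and they lie in an interval of length $L/x^2$. So there are at most $4L+1$ of them. The total number of bad indices is therefore $O(L\log^2k+k/\log k)=O(k/\log k)$.

If neither $i$ nor $j$ is bad, then
$$\log^+(p_i\xi_j)+\log^+(p_j\xi_i)\ge\log(p_i\xi_i\cdot p_j\xi_j)\ge2\log L.$$
Hence (11) gives
$$E(y)\ge N\big(1-O(1/\log k)\big)\log L=N(\log L-O(1)).$$
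This holds for every $y$, so Lemma 6 completes the proof. $\square$

Insert Proposition 12 in Lemma 7, with the primes in increasing order. This gives
$$R(n)\le2^{k-1}\Big(\frac{C\log^3k}k\Big)^{N-k}\prod_{j=1}^{k-2}(k/j)^{(k-1-j)2^{j-1}}.$$
Since $k/j\le k-j+1$, the last product is $e^{O(N)}$. Also $k^k=e^{O(N)}$. Theorem 2 follows. $\blacksquare$

## 8. The upper bound in Theorem 3

Fix $k\ge7$ and $\delta>0$. Implied constants may now depend on both. Let $n\in\mathcal N_k$ be large, with $R(n)\ge\delta$. By Corollary 8, all $p_i\asymp P$, and Lemma 9 applies, with a suitable $y$, to every product of $k-2$ of the primes.

*Linear relations.* For each $l\ge3$, take such a product containing $p_1,p_2,p_l$. Relation (6) gives
$$p_l=\mathcal L_l(p_1,p_2),$$
where $\mathcal L_l(x,z)$ belongs to a fixed finite set of rational linear forms. Put $\mathcal L_1=x$ and $\mathcal L_2=z$.

*Congruences.* Apply Lemma 9 to $p_1\cdots p_{k-2}$, noting that $k-2\ge5$. Put
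$$Y=y_{\{1,2,3\}}-y_\emptyset,\qquad a_i=a_{\emptyset,i}\quad(1\le i\le5).$$
Put $g_1=g_2=g_3=0$, and $g_i=a_{\{1,2\},i}-a_{\{1,2\},3}$ for $i=4,5$.

The $a_i$ and $g_i$ are bounded integers, and the $a_i$ are distinct. By (3), $Y$ is an integer of size $O(P^2)$, and $y_{\{1,2,i\}}=y_{\{1,2,3\}}+g_ip_1p_2$ for $i=4,5$. Since $y_T-y_\emptyset\equiv a_i\pmod{p_i}$ whenever $i\in T$, we obtain
$$Y+g_ip_1p_2\equiv a_i\pmod{p_i}\qquad(1\le i\le5).\tag{12}$$

There are finitely many possibilities for the data $(\mathcal L_l,a_i,g_i)$. It suffices to count the $n$ belonging to one fixed choice that occurs infinitely often. Then $n$ is determined by $(p_1,p_2)$, and by $(*)$ the $\mathcal L_l$ are pairwise nonproportional.

*An auxiliary equation.* Choose rational binary quadratic forms $V,W$, not both zero, with
$$\mathcal L_i\mid W-a_iV\qquad(1\le i\le5).$$
This is possible because there are five homogeneous linear conditions on six coefficients.

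If $V=0$, then $W$ has five nonproportional linear factors, so $W=0$ too. Hence $V\neq0$. If $W=cV$ for a constant $c$, then $V$ is divisible by at least four of the $\mathcal L_i$, because the $a_i$ are distinct. This is impossible, so $V\nmid W$.

By interpolation at five points of $\mathbb P^1$, there is a rational binary quartic form $Q$ with
$$\mathcal L_i\mid Q-g_i\,xzV\qquad(1\le i\le5).$$
Multiply $V,W,Q$ by a common positive integer so that they, and all ten quotients by the $\mathcal L_i$, have integer coefficients. By (12), the integer
$$V(p_1,p_2)\,Y+Q(p_1,p_2)-W(p_1,p_2)$$
is divisible by $p_1\cdots p_5\gg P^5$. It is also $O(P^4)$, so it vanishes for large $n$. By $(*)$ we have $V(p_1,p_2)\ne0$. Therefore the rational function $(W-Q)/V$ takes an integer value at $(p_1,p_2)$.

*Counting.* Comparing homogeneous parts shows that $V\nmid W-Q$. So $(W-Q)/V=W_1/V_1$, where $V_1,W_1\in\mathbb Z[x,z]$ are coprime over $\mathbb Q$ and $V_1$ is a nonconstant form dividing $V$. We have $V_1(p_1,p_2)\mid W_1(p_1,p_2)$.

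Suppose that $V_1$ involves $x$; the other case is symmetric. By Gauss's lemma, $V_1$ and $W_1$ are coprime in $\mathbb Q(z)[x]$. So the ideal they generate in $\mathbb Z[x,z]$ contains a nonzero polynomial $\rho(z)$. For large $n$ it follows that
$$V_1(p_1,p_2)\mid\rho(p_2)\ne0.$$

If $n\le X$, there are $O(X^{1/k})$ choices for $p_2$. For each of them, the divisor bound leaves $O_\varepsilon(X^\varepsilon)$ possible values of $V_1(p_1,p_2)$. Each value allows at most two values of $p_1$, because $V_1(x,p_2)$ has degree $1$ or $2$. The count is therefore $O_\varepsilon(X^{1/k+\varepsilon})$ for every $\varepsilon>0$. With Section 2, this proves Theorem 3. $\blacksquare$
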